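# The Optimal Reliability of Contention Resolution with Deadlines

Claude

*Autonomous unpublished manuscript*

## Abstract

We study contention resolution on a multiple-access channel when every message has a deadline. An adversary chooses a time window for each message, subject to *slackness* $s$: an interval of $L$ slots contains at most $L/s$ windows. For large constant $s$, a protocol was known that uses collision detection and misses the deadline of a window of length $w$ with probability $1/\mathrm{poly}(w)$.

We show that collision detection is unnecessary, and we determine what its absence costs. With neither collision detection nor a global clock, the optimal failure probability is $\exp(-\Theta(s\log^2 w))$, for every sufficiently large constant $s$. With either of the two, it drops to $\exp(-w^{\Omega(1)})$.

## 1. Introduction

Devices that share a radio channel must take turns, since simultaneous transmissions destroy one another. Contention resolution protocols arrange these turns without a central scheduler. They are usually judged by throughput, which says little about any particular message. Yet an alarm or a control signal is useless if it arrives late, and its sender needs a guarantee of its own.

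Agrawal, Bender, Fineman, Gilbert and Young [1] modeled this requirement as follows. Each *job* holds one message and has a *window* of consecutive slots in which to deliver it. A slot is *successful* if exactly one job transmits in it. Jobs are anonymous, and a new job knows nothing about the others. Some slots must be lost to coordination, so the input has to leave room.

**Definition 1.1.** An instance has *slackness* $s$ if every interval $I$ of slots contains the windows of at most $|I|/s$ jobs.

For example, an instance that remains feasible when every message takes $s$ slots has slackness $s$. The protocol of [1] shows that large constant slackness suffices for each job to succeed with high probability in its own window length. This leaves two questions.

**Feedback.** That protocol uses *collision detection*, the ability to tell an empty slot from a collision. Without it, a job that hears nothing cannot know whether to transmit more or to back off. Constant throughput is possible in this weaker model [3]. Can individual deadlines be met as well?

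**Reliability.** A job cannot rely on the channel being in good condition when it arrives. Over a long history every rare accident eventually happens, and the protocol must recover from all of them. How small can the failure probability be, as a function of the window length alone?

### 1.1 Our Results

We answer both questions in the *basic model*, where jobs hear only successful transmissions and share no clock.

**Main Theorem (informal):** For every sufficiently large constant $s$, the optimal probability of missing a window of length $w$ in the basic model is $\exp(-\Theta(s\log^2 w))$.

We first give the protocol.

**Theorem 1.2.** *There are constants $s_0,c>0$ such that for every $s\ge s_0$ the basic model has a protocol with the following guarantee. On every instance with slackness $s$, a job with window length $w$ fails with probability at most*
$$\exp(-c\,s\ln^2 w)+\exp(-w^{c}).$$

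For fixed $s$ the first term dominates as $w$ grows. The bound is smaller than every inverse polynomial, so it improves on [1] while using less feedback. The protocol groups jobs into batches and serves each batch under a leader. The main difficulty is the leader election. It must be aggressive enough to fail very rarely, but a failed election must not jam the next one. Sections 3 and 4 show how to meet both requirements.

The tension between them is inherent, even if packets may be arbitrarily long.

**Theorem 1.3.** *Fix $s\ge1$ and a protocol in the basic model. For infinitely many $w$, there is an instance with slackness $s$ on which a job with window length $w$ fails with probability at least $\exp(-400\,s\ln^2 w)$.*

Finally, the lower bound needs both restrictions of the basic model (Section 5).

**Theorem 1.4.** *Suppose that jobs have collision detection, or that they know the parity of a global slot number. There are constants $s_0,c>0$ and a protocol under which, on every instance with slackness $s_0$, a job with window length $w$ fails with probability at most $\exp(-w^c)$.*

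The collision detection case is the model of [1], where the failure probability thus improves from inverse polynomial to stretched exponential.

### 1.2 Related Work

The closest work is [1]. From it we take the model, the grouping of windows into powers of two, and the rule that shorter windows have priority. That protocol also elects leaders.

Without deadlines, Bender, Kopelowitz, Kuszmaul and Pettie [3] obtain constant throughput in the basic model. We use two of their ideas: a success can synchronize a batch, and a bound on total transmissions leaves many slots with only logarithmic contention. They also use odd and even slots as separate channels. De Marco and Stachowiak [6] use a leader that transmits repeatedly to coordinate other stations. Chang, Jin and Pettie [5] regulate contention by multiplicative updates, using collision detection. Our updates are driven by the leader's successes instead.

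A global clock is known to reduce latency for wake-up [8], and Cai et al. [4] study its effect on latency in contention resolution. Our lower bound follows the pattern of instability proofs for backoff protocols [2, 7, 9], in which a jam sustains itself under Poisson arrivals. Here it applies to protocols that listen in every slot, because a permanently jammed channel gives no information.

## 2. Preliminaries

We present the model (Section 2.1) and the two tools of the analysis (Sections 2.2 and 2.3).

### 2.1 Channel Model

An instance is a finite set of jobs, fixed before any coins are tossed. A job knows $s$, its window length $w$, and its *age*, which is $0$ in the first slot of its window. In each slot of its window it may transmit its message or a control packet. If exactly one job transmits, all present jobs, including the sender, receive the packet. Otherwise they learn only that there was no success. A job leaves as soon as its message is delivered, and it *fails* if this never happens.

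Write $W_k=2^k$. A job has *class* $k$ if $5W_k\le w<10W_k$. Slackness gives $w\ge s$, so sums over classes range only over $k$ with $W_k>s_0/10$. We take $s_0$ to be a large absolute constant. We may therefore use any inequality that holds for all large $W_k$, and assume that sums such as $\sum_k W_k^{-0.1}$ are below any fixed positive constant. Slackness also implies that, for every interval $J$,
$$\#\{\text{jobs of class}\le k\text{ whose windows meet }J\}\le(|J|+20W_k)/s.\tag{1}$$
In particular, at most $W_k$ jobs of class $k$ are present in any slot.

### 2.2 Odds and Contention

A job transmits *with odds* $x$ if it does so with probability $x/(1+x)$, using fresh coins. In our protocols all odds lie in $[0,1]$ and are determined by the history of earlier slots.

Let $\Lambda(t)$ be the sum of all odds in slot $t$. Let $\pi(t)=\prod_j(1+x_j)^{-1}$ be the conditional probability that the slot is empty. Then
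$$e^{-\Lambda(t)}\le\pi(t)\le2^{-\Lambda(t)}.$$
A job with odds $x$ succeeds with probability exactly $x\pi(t)$, and the slot is successful with probability $\Lambda(t)\pi(t)$. Thus interference does not change the ratio between the success probabilities of two jobs.

### 2.3 Martingale Bounds

**Lemma 2.1.** *Consider a finite sequence of events adapted to a filtration. Let $N$ be the number that occur, and let $M$ be the sum of their conditional probabilities given the past. For $\lambda,\mu,B>0$:*

- *(a)* $\Pr[M\ge2N+\lambda]\le e^{-\lambda/2}$;
- *(b)* $\Pr[N\ge2M+\lambda]\le e^{-\lambda}$;
- *(c)* $\Pr[N\ge B\text{ and }M\le\mu]\le e\mu^B$.

*Proof.* Since $1+p(e^\theta-1)\le\exp(p(e^\theta-1))$, induction gives $\mathbb E\exp(\theta N-(e^\theta-1)M)\le1$ for every real $\theta$. Apply Markov's inequality with $\theta=-1$, $\theta=1$ and $\theta=\ln(1+1/\mu)$, respectively. ∎

## 3. The Protocol

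The protocol has two components: an *election*, which forms batches, and a *batch rule*, which delivers their messages. For class $k$ set
$$R_k=\lceil W_k^{1/2}\rceil,\qquad m_k=\lceil W_k^{0.1}\rceil,\qquad B_k=\lceil\varepsilon sk\rceil,\qquad\text{where }\varepsilon=10^{-6}.$$
We drop the subscript when the class is clear.

**Election.** A job passes through four stages. A *claim* is a control packet that names the sender's class.

| Stage | Ages | Action in each slot |
|---|---|---|
| listen | $[0,W)$ | none |
| wait | $[W,2W)$ | none |
| probe | $[2W,3W)$ | send a claim with odds $W^{-1.1}$ |
| burst | $[3W,3W+R)$ | send a claim with odds $W^{-0.4}$ |

A successful class-$k$ claim *opens a batch*. Its sender is the *leader*. All other class-$k$ jobs that are waiting, probing or bursting become the *members*. The leader and the members leave the election.

A bursting job obeys a **stopping rule**. It counts the claims it sends during the burst, and resets the count after every successful slot. If the count reaches $B$, the job *quits* and never transmits again. A job that finishes its burst outside a batch also never transmits again.

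**Batch rule.** A batch opened in slot $t$ is *open* in slots $t+1,\dots,t+W$, unless it is closed earlier. In each slot, the open batch of smallest class is *active*, and all other batches are silent. A batch keeps an integer level $\ell$, initially $0$. While it is active:

1. Each remaining member sends its message with odds $x=2^{\ell/m}/W$. If one succeeds, it leaves and $\ell$ decreases by one.
2. If $\ell<km$, the leader sends a *beacon* with odds $1$. If the beacon succeeds, $\ell$ increases by one.
3. If $\ell=km$, so that $x=1$, the leader sends its own message with odds $1$. If it succeeds, the batch is *closed*.

Every packet carries its type and class, which takes $O(\log\log w)$ bits.

### 3.1 Correctness

**Claim 3.1.** *Successful class-$k$ claims are more than $W_k$ slots apart. Hence at most one batch of each class is open at a time. Every job in an open batch knows whether the batch is active, and knows its level.*

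*Proof.* Suppose class-$k$ claims succeed in slots $t<t'$. The second sender did not join the first batch, so at time $t$ it was unreleased or had age below $W_k$. At time $t'$ its age is at least $2W_k$.

A job in a class-$k$ batch has listened for more than $W_k$ slots. It has therefore heard the opening, and any closing, of every batch of smaller class that could still be open. So it knows when its batch is active. In those slots, every success other than a claim belongs to its batch. ∎

### 3.2 Regulation of a Batch

The *load* $X$ of a batch is $x$ times the number of remaining members. The level moves only on successes, so the following bounds hold whatever the other jobs do.

**Lemma 3.2.** *Condition on any history up to the opening of a class-$k$ batch.*

- *(a) The load ever exceeds $8$ with probability at most $W2^{-m}$.*
- *(b) For each member, the probability that the batch is closed while this member remains is at most $(2/3)^m$.*

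*Proof.* (a) Initially $X\le1$. A successful beacon doubles $X^m$, and a member's success at least halves it. In an active slot these events have probabilities at most $\pi$ and exactly $X\pi$, respectively. Hence $X^m$ is a supermartingale while $X\ge2$. Whenever $X$ rises from below $2$ to at least $2$, it is at most $4$. By optional stopping, it then exceeds $8$ before falling below $2$ with probability at most $2^{-m}$. There are at most $W$ such rises.

(b) Let $N$ count the leader's successes so far in slots with $x\ge1/2$. Consider the process that equals $(3/2)^N$ while the member remains, and $0$ afterwards. In an active slot with $x\ge 1/2$ its expected relative change is $\pi(1/2-x)\le0$. In other slots it cannot increase. So it is a supermartingale, and closing the batch requires $N\ge m$. ∎

## 4. Failure Probability

We show that interference is rare (Section 4.1) and deduce Theorem 1.2 (Section 4.2). We then prove the matching lower bound (Section 4.3).

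### 4.1 Bounding Interference

A slot is *$k$-loud* if the bursting jobs of class $k$ have total odds above $W_k^{-0.1}$. In that case more than $W_k^{0.3}$ of them are bursting. A slot is *disturbed by class $k$* if it is $k$-loud, or if the active batch has class $k$ and load above $8$. A slot disturbed by no class is *calm*.

The probing jobs of class $k$ always have total odds at most $W_k^{-0.1}$. In a calm slot, the active batch therefore contributes at most $9$ to $\Lambda$, all probes contribute at most $1$, and all bursts contribute at most $1$. Thus
$$\pi(t)\ge e^{-11}\quad\text{in every calm slot.}\tag{2}$$

One disturbance can cause another, so we do not bound their probabilities directly. We trace them back to events that are unlikely after *every* history.

Call a bursting job *fresh* if no earlier slot of its burst was successful, and *renewed* otherwise. Let $\Phi_k(t)$ be the total odds of the fresh class-$k$ jobs, and let $C_k(t)$ be the total odds of all class-$k$ claims. A *$k$-block* is an interval $[iW_k,(i+1)W_k)$ with $i$ an integer. For a $k$-block $Q$, let $n_Q$ be the number of class-$k$ jobs whose burst stage, as determined by age, meets $Q$.

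**Definition 4.1.** A $k$-block $Q$ is *faulty* if one of the following holds.

- **(F1)** A class-$k$ batch opened in $Q$ ever has load above $8$.
- **(F2)** $\sum_{t\in Q}C_k(t)\pi(t)>W^{0.1}$.
- **(F3)** More than $W^{1/4}$ slots of $Q$ are both $k$-loud and successful.
- **(F4)** $\sum_{t\in Q}\Phi_k(t)>4Bn_Q+W^{0.1}$.

Whether $Q$ is faulty is determined by the end of the next $k$-block.

**Lemma 4.2.** *Given any history before a $k$-block, the block is faulty with probability at most $q_k=\exp(-W_k^{0.1}/5)$.*

*Proof.* At most one class-$k$ claim succeeds in $Q$. So (F1) has probability at most $W2^{-m}$ by Lemma 3.2(a), and (F2) has probability at most $\exp(1-W^{0.1}/2)$ by Lemma 2.1(a).

If (F2) does not hold, the sum of $\pi$ over the $k$-loud slots of $Q$ is at most $W^{0.2}$. We always have $\Lambda\pi\le2k\pi+1/W$, because $\Lambda2^{-\Lambda}\le1/W$ when $\Lambda>2k$. So the conditional success probabilities of these slots sum to at most $2kW^{0.2}+1$. By Lemma 2.1(b), (F3) holds without (F2) with probability at most $\exp(-W^{0.1})$.

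By the stopping rule, fresh class-$k$ jobs send at most $Bn_Q$ claims in $Q$. Each transmission probability is at least half the corresponding odds. Exposing the jobs one at a time within each slot, Lemma 2.1(a) bounds the probability of (F4) by $\exp(-W^{0.1}/4)$. The four bounds sum to at most $q_k$. ∎

A faulty $k$-block *spoils* its own slots and those of the two adjacent $k$-blocks. Let $Z$ be the set of all spoiled slots, and define the event
$$D(k,t):\qquad|Z\cap(t-3W_k,\,t]|\ge W_k/8.$$
The next lemma is deterministic. It shows that a jam cannot outlive the faults that caused it.

**Lemma 4.3 (Recovery Lemma).** *If slot $t$ is disturbed by class $k$, then $D(k',t)$ holds for some $k'\ge k$.*

*Proof.* Suppose the active batch has class $k$ and load above $8$. The block in which it was opened is faulty, and $t$ lies in that block or the next. The preceding block is spoiled and lies in $(t-3W_k,t]$, so $D(k,t)$ holds.

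Now suppose $t$ is $k$-loud. Set $u=t$, and let $J=[u-W_k,u-W_k/2)$. If $J$ contains a slot that is loud for a larger class, replace $u$ and $k$ by that slot and class, and repeat. The classes increase, so this process ends, and the total shift is less than the final $W=W_k$. We now have a $k$-loud slot $u$ such that $J\subseteq(t-2W,t]$ and no slot of $J$ is loud for a class above $k$.

Assume for contradiction that $|Z\cap J|<W/8$. We bound $\sum_{v\in J}\pi(v)$ from both sides.

*Upper bound.* No $k$-block meeting $J$ is faulty, since it would spoil all of $J$. More than $W^{0.3}$ class-$k$ jobs are bursting at $u$, and all of them probed throughout $J$. Hence $C_k\ge W^{-0.8}$ on $J$. As $J$ meets at most two $k$-blocks and neither satisfies (F2),
$$\sum_{v\in J}\pi(v)\le2W^{0.9}.\tag{3}$$

*Lower bound.* Let $v\in J\setminus Z$ and $h\le k$. Every renewed class-$h$ job at $v$ was bursting in the last successful slot $v'<v$, and $v-v'<R_h$. So these jobs have total odds at most $W_h^{-0.1}$, unless $v'$ is $h$-loud. In the latter case the $h$-block of $v'$ is not faulty, because $v\notin Z$. At most $2W/W_h$ blocks can play this role. Since none satisfies (F3), the number of such exceptional slots $v$ is at most
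$$\sum_{h\le k}\frac{2W}{W_h}\,W_h^{1/4}R_h\le W/8.$$
Let $J'$ be $J$ without $Z$ and without the exceptional slots, so that $|J'|\ge W/4$.

In a slot $v\in J'$ the active batch has load at most $8$, since otherwise $v$ would be spoiled. Probes contribute at most $1$ to $\Lambda(v)$. Bursts of classes above $k$ and renewed jobs of the other classes together contribute at most $1$. Therefore
$$\Lambda(v)\le11+\sum_{h\le k}\Phi_h(v).$$

No block meeting $J'$ is faulty. Those of class at most $k$ lie in an interval of length $3W$. By (1), their numbers $n_Q$ count at most $23W/s$ jobs, each at most twice. None of these blocks satisfies (F4), and $B_h\le2\varepsilon sk$, so
$$\sum_{v\in J'}\sum_{h\le k}\Phi_h(v)\le4\cdot2\varepsilon sk\cdot\frac{46W}{s}+\sum_{h\le k}\frac{2W}{W_h}W_h^{0.1}\le(368\varepsilon k+1)W.$$
Hence at least $W/8$ slots of $J'$ have $\Lambda\le11+8(368\varepsilon k+1)\le19+0.003k$. In each of them $\pi\ge W^{-0.01}$. Thus $\sum_{v\in J}\pi(v)\ge W^{0.99}/8$, which contradicts (3). ∎

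Define $D_K(k,t)$ like $D(k,t)$, but counting only slots spoiled by blocks of class at most $K$.

**Lemma 4.4.** *We have $\Pr[D(k,t)]\le\exp(-W_k^{0.04})$. For $k\le K$, the same bound holds for $D_K(k,t)$ given any history before slot $t-6W_K$.*

*Proof.* Write $W=W_k$. The number of $h$-blocks that can spoil a slot of $(t-3W,t]$ is at most $6W/W_h$ for $h\le k$, and at most $6$ for $h>k$. When $h,k\le K$, all of them begin after $t-6W_K$. So the following argument proves both statements.

By Lemma 4.2, the probability that any such block of class $h\ge k/2$ is faulty is at most
$$\sum_{h\ge k/2}6Wq_h\le\tfrac12\exp(-W^{0.04}).$$
For $h<k/2$, apply Lemma 2.1(b) separately to the even-numbered and odd-numbered $h$-blocks. Except with probability $2\exp(-W^{0.1})$, at most $12q_hW/W_h+2W^{0.1}$ of them are faulty. If all these bounds hold, the number of spoiled slots in the interval is at most
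$$\sum_{h<k/2}3W_h\left(12q_hW/W_h+2W^{0.1}\right)\le36W\sum_hq_h+12W^{0.6}<W/8.$$
A union bound completes the proof. ∎

### 4.2 Meeting a Deadline

Fix a job $j$ of class $k$ with window $I$, and write $W=W_k$. Let $K=\lfloor k/100\rfloor$ and $P=2^K\le W^{0.01}$. Call the classes up to $K$, and their jobs, *small*. Call an event *negligible* if its probability is at most $\exp(-W^{0.0003})$.

Let $G$ be the event that both of the following hold:

- $D(h,t)$ fails for all $h>K$ and all $t\in I$;
- no block of class above $K$ spoils a slot of $I$ or one of the $3P$ slots before it.

Every $h>K$ has $W_h>W^{0.01}$. By Lemmas 4.2 and 4.4, the complement of $G$ has probability at most $\sum_{h>K}O(W)\exp(-W_h^{0.04})$, which is negligible. By Lemma 4.3, under $G$ only small classes disturb slots of $I$.

**Lemma 4.5.** *Let $A\subseteq I$ be a fixed set with $|A|\ge W^{0.1}$. The event that $G$ holds and fewer than half of the slots of $A$ are calm is negligible.*

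*Proof.* By Lemma 4.3 and the definition of $G$, every disturbed $t\in I$ satisfies the event $E_t=\bigcup_{h\le K}D_K(h,t)$ when $G$ holds. This event is determined by the history before $t+3P$. By Lemma 4.4, its probability given the history before $t-6P$ is at most $1/8$.

Split $A$ by residues modulo $9P$, and apply Lemma 2.1(b) to each part with $\lambda=W^{0.08}$. Except with probability $9P\exp(-W^{0.08})$, the number of $t\in A$ satisfying $E_t$ is at most $|A|/4+9PW^{0.08}\le|A|/2$. ∎

From now on we work under $G$ and outside at most $W^2$ negligible events, which we exclude as they arise. Let $\Gamma$ be the $R$ slots of the burst stage of $j$, as determined by age.

The next claim is the source of the exponent $s\log^2w$. In a stretch without successes the channel is almost always empty. So each of the $B=\Theta(s\log w)$ collisions needed to make $j$ quit has polynomially small probability.

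**Claim 4.6.** *Outside the excluded events, $j$ quits with probability at most $W^{-B/10}$.*

*Proof.* For $u\in\Gamma$, let $U$ be the set of slots $t\in\Gamma$ such that $t\ge u$ and no slot of $[u,t)$ is successful. It is an interval starting at $u$, and whether $t\in U$ is known before slot $t$. If $j$ quits, then for some $u$ it sends $B$ unsuccessful claims in $U$. Fix $u$.

At most one slot of $U$ is successful. By Lemma 2.1(a), outside a negligible event,
$$\sum_{t\in U}\Lambda(t)\pi(t)\le W^{0.1}.\tag{4}$$
By (2), the sum of $\Lambda$ over the calm slots of $U$ is then at most $e^{11}W^{0.1}$.

We next count the disturbed slots of $U$. Let $A$ be the set of slots of $\Gamma$ that lie, by age, in the probe stage of a small job released in slot $u$ or later. This set depends only on $u$ and the instance. If $t\in A\cap U$, that job has heard no success and really is probing. So $\Lambda(t)\ge P^{-1.1}\ge W^{-0.011}$.

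Suppose $|A\cap U|\ge W^{0.15}$. Then $U$ contains the first $\lceil W^{0.15}\rceil$ slots of $A$. These form a fixed set, so by Lemma 4.5 at least half of them are calm. They contribute at least $e^{-11}W^{0.139}/2$ to the left side of (4), a contradiction. Hence $|A\cap U|<W^{0.15}$.

Now let $t\in U$ be disturbed, with $t\ge u+4P$. The disturbing class is small. No small batch is open at $t$, since none of the preceding $P$ slots was successful. So some small job is bursting at $t$. Its age is below $4P$, so it was released after $u$. Its last probe slot lies in $A\cap U$ and is at most $P$ slots before $t$. It follows that $U$ has at most $4P+PW^{0.15}\le W^{0.17}$ disturbed slots.

Adding the calm and disturbed slots gives
$$\sum_{t\in U}\min\{1,\Lambda(t)\}\le W^{0.2}.$$
In slot $t$, job $j$ sends a claim that collides with conditional probability at most $W^{-0.4}\min\{1,\Lambda(t)\}$. Over $U$ these probabilities sum to at most $W^{-0.2}$. By Lemma 2.1(c), the probability that this bound holds and $B$ such collisions occur is at most $eW^{-B/5}$. Summing over $u$ gives $eRW^{-B/5}\le W^{-B/10}$, since $B\ge10$. ∎

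**Claim 4.7.** *Outside negligible events, if $j$ does not quit then it enters a batch, and that batch is closed by its leader.*

*Proof.* Suppose $j$ neither quits nor enters a batch. Then it bursts throughout $\Gamma$ and never succeeds. By Lemma 4.5, half of $\Gamma$ is calm. So the conditional success probabilities of $j$ sum to at least $e^{-11}W^{0.1}/2$, and this case is negligible by Lemma 2.1(a).

For the second statement, fix an interval $H\subseteq I$ of $W$ slots. Let $N$ count the successes in $H$ of leaders of class at most $k$, and let $M$ be the corresponding sum of conditional probabilities. The leader of a class-$h$ batch with $n$ members succeeds at most $n+hm_h+1$ times while the batch is open. By Claim 3.1, at most $2W/W_h$ batches of class $h\le k$ are open during $H$, and the windows of their members meet $H$. So (1) gives
$$N\le\frac{21W}{s}+\sum_{h\le k}\frac{2W}{W_h}(hm_h+1)\le e^{-11}W/8.$$

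If the batch of $j$ is open throughout $H$, then every slot of $H$ has an active batch of class at most $k$. Half of $H$ is calm by Lemma 4.5, so
$$M\ge e^{-11}W/2\ge2N+e^{-11}W/4.$$
This is negligible by Lemma 2.1(a). If the batch of $j$ is never closed, it is open throughout one of the at most $10W$ intervals $H$. ∎

*Proof of Theorem 1.2.* Suppose the batch of $j$ is closed. If $j$ is the leader, its message has been delivered. If $j$ is a member, Lemma 3.2(b) applies. Together with Claims 4.6 and 4.7, this bounds the failure probability of $j$ by
$$W^{-B/10}+(2/3)^m+(W^2+1)\exp(-W^{0.0003}).$$
The first term is at most $2^{-\varepsilon sk^2/10}$. Since $W>w/10$, the theorem follows for a small enough $c>0$. ∎

### 4.3 Impossibility Result

The proof has two steps. A very reliable protocol must transmit often when it hears nothing. But a protocol that does so can be caught in a jam that never ends.

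*Proof of Theorem 1.3.* Assume that for all large $w$, on every instance with slackness $s$, every job with window length $w$ fails with probability below $\exp(-400s\ln^2w)$.

Fix the coins of a job with window length $w$. Its *silent schedule* $T_w\subseteq[0,w)$ is the set of ages at which it transmits if it never hears a success. By induction on time, all jobs follow their silent schedules until the first slot that belongs to exactly one schedule. No success occurs before that slot.

**Step 1: silent schedules are large.** For $w\ge2s$, two jobs with the same window form an instance with slackness $s$. Both fail if their schedules coincide. Hence
$$\sum_S\Pr[T_w=S]^2\le\exp(-400s\ln^2w).$$
Let $b=\lceil384s\ln w\rceil$. At most $w^b$ sets $S$ have fewer than $b$ elements. By Cauchy–Schwarz,
$$\Pr[\,|T_w|<b\,]^2\le w^b\exp(-400s\ln^2w)\le1/4.$$
Thus $\mathbb E|T_w|\ge192s\ln w$ for all large $w$.

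**Step 2: a lasting jam.** Let $\rho=1/(48s)$, let $i_0$ be a large constant, and let $n\ge i_0$. We build a random instance from generations $i=i_0,\dots,n$. In every slot of $[2^i,2^{i+2})$, generation $i$ releases an independent $\mathrm{Poisson}(\rho)$ number of jobs with window length $2^i$.

Consider a slot $t\in[2^{i+1},2^{i+2})$. The number of generation-$i$ jobs whose schedules use $t$ is Poisson with mean $\mu=\rho\,\mathbb E|T_{2^i}|\ge4\ln2^i$. It is below $2$ with probability
$$(1+\mu)e^{-\mu}\le2e^{-\mu/2}\le2\cdot4^{-i}.$$
By Chebyshev's inequality, generation $i$ has more than $6\rho2^i$ jobs with probability at most $1/(3\rho2^i)$. These bounds are summable over $t$ and $i$. For large $i_0$, independent of $n$, the following therefore hold together with probability at least $1/2$:

- every generation $i$ has at most $6\rho2^i$ jobs;
- every slot of $[2^{i_0+1},2^{n+2})$ belongs to at least two schedules.

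To start the jam, give each job of generation $i_0$ a twin with the same window. Let $p>0$ be the least positive probability of any value of $T_{2^{i_0}}$. Given the event above, every twin draws the same schedule as its original with probability at least $p^{2^{i_0}}$. No other jobs are present before slot $2^{i_0+1}$, so then no earlier slot belongs to exactly one schedule. Finally, add a test job with window $[2^{n+1},2^{n+1}+2^n)$.

All these events hold with probability at least $p_0=p^{2^{i_0}}/2$. When they do, no slot before $2^{n+2}$ is successful, and the test job fails.

The instance then also has slackness $s$. An interval with length in $[2^i,2^{i+1})$ contains windows only of generations up to $i$. Including twins, there are at most $24\rho2^i=2^i/(2s)$ of those. The interval can contain the test job only if $i\ge n$, in which case $1\le2^i/(2s)$.

By averaging, for every $n\ge i_0$ there is a fixed instance with slackness $s$ on which a job with window length $2^n$ fails with probability at least $p_0$. Since $p_0$ does not depend on $n$, this contradicts our assumption. ∎

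## 5. Collision Detection and Global Clocks

We now prove Theorem 1.4. The stopping rule contributes the term $\exp(-cs\ln^2w)$, and it is needed only to prevent bursts from jamming probes. Either additional capability prevents this in another way.

In both variants we remove the stopping rule and delete (F3) and (F4) from Definition 4.1. Those two conditions were used only in the loud case of Lemma 4.3. It therefore suffices to reprove that case and to check that $j$ still enters a batch. Claim 4.6 is no longer needed, and the remaining terms sum to at most $\exp(-w^c)$.

### 5.1 Global Parity

Bursting jobs now transmit only in even slots, and have odds $0$ in odd slots.

In the proof of Lemma 4.3, inequality (3) is unchanged. The set $J\setminus Z$ contains at least $W/8$ odd slots, and each has $\Lambda\le10$. Hence $\sum_{v\in J}\pi(v)\ge e^{-10}W/8$, which contradicts (3).

In the first part of Claim 4.7, apply Lemma 4.5 to the even slots of $\Gamma$. The conditional success probabilities of $j$ still sum to $\Omega(W^{0.1})$, so the claim holds.

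### 5.2 Collision Detection

A job now starts its burst only if at least $W^{0.99}$ slots of its probe stage were empty. Otherwise it quits. We add one condition to Definition 4.1:

- **(F5)** More than $3W^{0.9}$ slots $t\in Q$ are empty and have $C_k(t)\ge W^{-0.8}$.

If (F2) does not hold, the sum of $\pi$ over the slots of $Q$ with $C_k\ge W^{-0.8}$ is at most $W^{0.9}$. By Lemma 2.1(b), (F5) holds without (F2) with probability at most $\exp(-W^{0.9})$. So Lemma 4.2 remains valid.

Let $t$ be $k$-loud. All class-$k$ jobs bursting at $t$ probed throughout $J^*=[t-W,t-R]$, so $C_k\ge W^{-0.8}$ on $J^*$. Each of their probe stages has fewer than $R$ slots outside $J^*$. Hence $J^*$ has at least $W^{0.99}-R>6W^{0.9}$ empty slots. One of the at most two $k$-blocks meeting $J^*$ therefore satisfies (F5) and spoils all of $J^*$. This gives $D(k,t)$ and proves Lemma 4.3.

Finally, half of the probe stage of $j$ is calm by Lemma 4.5, so $\pi$ sums to at least $e^{-11}W/2$ over it. By Lemma 2.1(a), it is negligible that fewer than $W^{0.99}$ of these slots are empty. Thus $j$ does not quit, and Claim 4.7 applies. This completes the proof of Theorem 1.4. ∎

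## 6. Conclusion

Constant slackness lets anonymous jobs meet their deadlines while hearing only successes. Their optimal failure probability is $\exp(-\Theta(s\log^2w))$. Either collision detection or one bit of global time removes this barrier.

We have not optimized the constants, and our $s_0$ is far too large for practice. The least slackness that allows vanishing failure probability remains open, as does the best exponent in Theorem 1.4. Our upper bounds also assume that the instance is fixed in advance. It would be interesting to extend them to an adversary that chooses arrivals after observing the channel.
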